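\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\def\sgn{\operatorname{sgn}}
\def\amp{\operatorname{amp}}
\def\F{{\cal F}}
\def\R{{\cal R}}
\def\T{{\bf T}}
\def\W{{\bf W}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\begin{document}

\title{Stretched exponential tails for the entrance times of Brownian orbits under the L\'evy transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every orbit of the L\'evy transformation is dense in Wiener space, and the transformation was recently shown to be exact. These results do not say how long an orbit takes to enter a given open set. We prove that this entrance time has a stretched exponential tail, with an exponent that does not depend on the set. This also holds for the finer topology that controls the zeros.

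We deduce it from a concentration inequality for the average of a Lipschitz functional over any $n$ iterates. The main step is to show that, with overwhelming probability, at every time of $[0,1]$ one of the first $n$ iterates is close to $0$.
\end{abstract}

\begin{flushleft}
{\it Mathematics subject classification}: 37A50, 60F10, 60J65.\\
{\it Keywords}: Brownian motion, L\'evy transformation, entrance times, concentration, local time.
\end{flushleft}

\section*{Introduction}

Let $\W$ be the space of continuous real paths on $[0,\infty)$ that start at $0$. If $B$ is a Brownian motion and $L$ is its local time at $0$, then
$$\T B=\int_0^\cdot \sgn(B_s)\,dB_s=|B|-L$$
is again a Brownian motion. The map $\T$ is the L\'evy transformation.

The question of its ergodicity is raised in \cite{RY}. Malric proved that the zeros of the iterates are dense in time \cite{M1}, and then that almost every orbit is dense for uniform convergence on compact sets \cite{M2}. Brossard and Leuridan \cite{BL} proved density for a finer topology, which they call CUCZ. A basic neighbourhood $V_t(f,\rho,\delta)$ of $f$ consists of the paths $g$ such that $\|g-f\|_{[0,t]}<\rho$ and every zero of either path in $[0,t-\delta]$ is at distance less than $\delta$ from a zero of the other. Prokaj gave criteria for mixing and exactness \cite{P1,P2}, and Ling \cite{L} recently verified them. Thus $\T$ is exact, hence ergodic.

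For a nonempty open set $U$, the entrance time
$$\nu_U=\inf\{k\ge0:\T^kB\in U\}$$
is therefore almost surely finite. Neither density nor exactness bounds its tail, or even shows that it is integrable. We prove the following.

\begin{theo}\label{main}{\bf (Entrance times)}

There is an absolute constant $\alpha>0$ with the following properties.
\begin{enumerate}
\item If $U$ is a nonempty CUCZ-open set, then $P[\nu_U\ge n]\le\exp(-n^\alpha)$ for all large $n$. In particular, $\nu_U$ has moments of all orders.
\item Almost surely, for every such $U$ and all large $N$, every arithmetic progression in $\{0,\dots,N\}$ with at least $(\log N)^{2/\alpha}$ terms contains an integer $k$ with $\T^kB\in U$.
\end{enumerate}
\end{theo}

This follows from a bound that is uniform in the functional and in the set of iterates.

\begin{theo}\label{conc}{\bf (Concentration along the orbit)}

There are absolute constants $\alpha>0$ and $n_0$ such that, for every set $S$ of $n\ge n_0$ nonnegative integers and every functional $F$ that is $1$-Lipschitz for the uniform norm on $[0,1]$,
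$$P\Big[\ \Big|\frac1n\sum_{k\in S}F(\T^kB)-E[F(B)]\Big|>n^{-\alpha}\Big]\le\exp(-n^\alpha).$$
\end{theo}

The signs of the iterates at time $1$ are independent and fair, so $P[\nu_U\ge n]=2^{-n}$ for $U=\{w:w(1)>0\}$. Hence no bound valid for all $U$ can be better than exponential. Our $\alpha$ is small, and we do not determine its best value; see Section~\ref{comp}. The proof uses neither the density theorems nor exactness. It rests on three ideas.

\paragraph{Chains of last zeros.}
Fix a time and run through the iterates backwards. The last zero of each iterate is an extremum time of the previous path. A fair coin decides whether the next zero of the same kind is pushed to twice the scale. This bounds the number of iterates that successively come closer to $0$.

\paragraph{Covering by symmetric intervals.}
When one iterate vanishes and the earlier ones do not, a reflection reverses the correlation between earlier and later iterates, as Prokaj observed. We cover almost all of the time axis by intervals on which this symmetry is exact. This gives concentration as long as some iterates stay near $0$.

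\paragraph{Smoothing by local time.}
Part of the local time of an iterate can be resampled without moving the earlier iterates. The next iterate then has a smooth conditional law. This makes it costly for many iterates to come near $0$ while all of them avoid a smaller neighbourhood of $0$.

\subsection*{Plan of the article}

Section~\ref{prel} fixes the notation and Section~\ref{chains} studies chains. Section~\ref{cover} builds the covering, and Section~\ref{mart} derives a conditional concentration inequality from it. Section~\ref{smooth} proves the smoothing estimate. Section~\ref{near} combines these tools to show that some iterate is always near $0$. The theorems are proved in Section~\ref{end}.

\section{Preliminaries}\label{prel}

\subsection{Notation}

Let $(\F_t)$ be the filtration of $B$. Put $B^k=\T^kB$ and $h^k=\prod_{i<k}\sgn B^i$. Then $dB^k=h^k\,dB$, and each $B^k$ is an $(\F_t)$-Brownian motion. For an interval $I$ of indices, let
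$$Z^I_t=\min_{k\in I}|B^k_t|,\qquad Z^\emptyset_t=\infty.$$
We write $\amp_Jf=\sup_Jf-\inf_Jf$. On a time interval where $B^j,\dots,B^{k-1}$ do not vanish, Tanaka's formula gives
\begin{equation}\label{rigid}
B^k=\pm(B^j-x_k),\qquad x_k=B^j-h^jh^kB^k,
\end{equation}
where the sign and the {\it level} $x_k$ are constant. Recall also that $\T$ commutes with Brownian scaling.

Throughout, $n$ is large and $\ell=\log n$. The positive constants $c$ and $C$, and the meaning of ``large'', depend only on exponents fixed beforehand. An event is {\it negligible} if its probability is at most $\exp(-n^c)$. A union of polynomially many negligible events is negligible.

\subsection{The iterates seen from a fixed time}

Until the end of Section~\ref{chains}, fix $0\le s<t$ and a threshold $\gamma>0$. Almost surely no $B^k$ vanishes at $t$. Let $g_k$ be the last zero of $B^k$ before $t$, and put
$$V^k(u)=h^k_t(B^k_u-B^k_t),\qquad y_k=-h^k_tB^k_t,\qquad D_k=\max_{[g_k,t]}|B^k|=\amp_{[g_k,t]}V^k.$$
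Since $B^{k+1}$ attains its minimum over $[0,t]$ at $g_k$, we have
\begin{equation}\label{ext}
V^k=V^{k+1}\text{ on }[g_k,t],\qquad
y_k=V^{k+1}(g_k)=\begin{cases}\max_{[0,t]}V^{k+1}&\text{if }y_k>0,\\ \min_{[0,t]}V^{k+1}&\text{if }y_k<0.\end{cases}
\end{equation}

Let $u_k$ be the last time before $g_k$ at which $|B^k|=D_k$. We call $k$ a {\it success} if $B^k_{u_k}B^k_t<0$. If there is no such time, $k$ is a success if $B^k_t<0$. The $\sigma$-fields $\R_k=\F_s\vee\sigma(B^k)$ decrease with $k$.

\begin{lemm}\label{coin}{\bf (Fair coins)}

The path $|B^k|$ is $\R_{k+1}$-measurable. The event that $k$ is a success belongs to $\R_k$. On $\{g_k>s\}$, its conditional probability given $\R_{k+1}$ is $1/2$.
\end{lemm}

\begin{proof}
The paths $|B^k|$ and $B^{k+1}$ determine each other. Given $\F_s$, the process $B^k_{s+\cdot}$ is a Brownian motion. Its law is unchanged if we reverse the sign of the excursion straddling $t$ whenever that excursion starts after $s$. This operation preserves $|B^k|$ and exchanges success and failure.
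\end{proof}

\subsection{Depth}

\begin{defi}{\bf (Ladder times and depth)}

Let $V$ be a continuous path ending at time $t$. A time $u<t$ is a ladder time if $V(u)\notin V((u,t])$. Its sign is that of $V(u)-V(t)$. Its depth is the largest $d$ for which there are ladder times $u\le v_d<\dots<v_1$ of alternating signs with $\amp_{[v_1,t]}V>\gamma$, and is $0$ if there are none. We write $d_k$ for the depth of the ladder time $g_k$ of $V^k$.
\end{defi}

In such a sequence, $|V(v_{i+1})-V(v_i)|\ge\amp_{[v_i,t]}V>\gamma$, so depths are finite. If $u<u'$ are ladder times of opposite signs and $u'$ has positive depth, then $u$ is strictly deeper than $u'$. The variable $d_k$ is $\R_{k+1}$-measurable, and $d_k\ge1$ if $|y_k|>\gamma$.

\begin{lemm}\label{depth}{\bf (Depth of a Brownian path)}

Let $X$ be a Brownian motion on $[s,t]$ and let $b\ge\gamma$.
\begin{enumerate}
\item The largest depth of a ladder time $u$ with $\amp_{[u,t]}X\le b$ is stochastically at most one plus a Poisson variable of mean $\log(b/\gamma)$.
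\item Let $A\ge C\log(2b/\gamma)$. The probability that $\amp_{[s,t]}X\le b$ and that $X$ is within uniform distance $\gamma/8$ of a path having a ladder time of depth at least $A$ is at most $e^{-cA}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Read $X$ backwards from $t$, and extend it to a Brownian motion.

1. Start a first phase when the amplitude reaches $\gamma$. Start a new phase each time the path reaches the end of its range opposite to the one where the current phase began. Each phase contains at most one term of an alternating sequence. By gambler's ruin, the phases multiply the amplitude by independent factors, which exceed $x\ge1$ with probability $1/x$. The logarithms of these factors are standard exponential variables.

2. Let $R$ be the larger of $\gamma$ and the amplitude so far. Define successive steps, each ending when the path has moved by a quarter of the value of $R$ at the start of the step. On the event considered, the increment of $X$ between $v_i$ and $v_{i+1}$ exceeds half the value of $R$ at $v_i$. So at least $A-1$ steps are completed. Their directions are independent and fair, and eight consecutive equal directions double $R$. At most $\log_2(b/\gamma)$ doublings occur, and a binomial estimate concludes.
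\end{proof}

\section{Chains of last zeros}\label{chains}

\subsection{Doubling}

\begin{lemm}\label{double}{\bf (Persistence and doubling)}

Let $j<k$, and suppose that $d_i\ge d_k\ge1$ for $j\le i<k$. Then $g_j\le g_k$ and $D_j\ge D_k$. If $d_j=d_k$, then $y_jy_k>0$. If $y_jy_k>0$, then $|y_j|\ge|y_k|$. If $k$ is a success, the bounds improve to $D_j\ge2D_k$ and, when $y_jy_k>0$, to $|y_j|\ge2|y_k|$.
\end{lemm}

\begin{proof}
Assume $y_k>0$. Take $u=g_k$, or $u=u_k$ if $k$ is a success and $u_k$ exists. In the second case $V^k(u)=y_k+D_k$ and $|V^k-y_k|<D_k$ on $(u,g_k]$. In both cases $u$ is a positive ladder time of $V^k$, and there is no negative one in $[u,g_k]$.

We show by downward induction that $g_i\le u$ for $j\le i<k$, so that $V^i=V^k$ on $[u,t]$. Suppose that $V^{i+1}=V^k$ on $[u,t]$ and $g_i>u$. The maximum of $V^{i+1}$ is not attained after $u$, so $y_i<0$ by \eqref{ext}. Thus $g_i$ is a negative ladder time of $V^k$, later than $g_k$. This gives $d_k>d_i$, a contradiction.

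Hence $D_j\ge\amp_{[u,t]}V^k$. If $y_j>0$ then $y_j\ge V^k(u)$, and if $y_j<0$ then $d_j>d_k$. Finally, a success for which $u_k$ does not exist cannot occur here. Indeed $B^k$ would attain its minimum after $g_k$, giving $g_{k-1}>g_k$.
\end{proof}

\begin{defi}{\bf (Chains)}

A chain is a sequence $k_1>\dots>k_R$ such that every $g_{k_i}$ exceeds $s$, and $d_l>d_{k_{i+1}}$ whenever $k_{i+1}<l<k_i$. Its variation is $\sum_i|d_{k_{i+1}}-d_{k_i}|$. It is abnormal if $R>100\ell$, its variation is less than $R/200$, and it has fewer than $R/4$ successes.
\end{defi}

\begin{lemm}\label{abn}{\bf (Abnormal chains are rare)}

Let $I=[j,j')$ have at most $n$ elements. The event that $I$ contains an abnormal chain belongs to $\R_j$, and its conditional probability given $\R_{j'}$ is at most $n^{-5}$.
\end{lemm}

\begin{proof}
Fix $k_1$, $R$ and the increments $e_i=d_{k_{i+1}}-d_{k_i}$. Then $k_{i+1}$ must be the largest $l<k_i$ with $d_l\le d_{k_i}+e_i$. With this rule, $\{k_i=k\}\in\R_{k+1}$. By Lemma~\ref{coin} and Hoeffding's inequality, the rule produces a chain with fewer than $R/4$ successes with conditional probability at most $e^{-R/8}$. The number of sequences with $\sum|e_i|\le R/200$ is at most
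$$100^{R/200}\Big(\sum_{e\in\mathbb Z}100^{-|e|}\Big)^R\le e^{R/16}.$$
Sum over $k_1$ and over $R>100\ell$.
\end{proof}

\subsection{Ancestors}

Suppose that $Z^I_t>\gamma$, and let $j\in I$ satisfy $g_j>s$. Call $k\in I$ an {\it ancestor} of $j$ if $k\ge j$ and $d_k=\min_{j\le i\le k}d_i$. If $k$ is an ancestor, the smallest $l>k$ in $I$ with $d_l\le d_k$ is the next one. By Lemma~\ref{double}, the ancestors listed in decreasing order therefore form a chain. It ends at $j$ and its depths are nondecreasing. Its variation is at most $d_j$, and it has at most $1+\log_2(D_j/\gamma)$ successes.

\begin{lemm}\label{shallow}{\bf (An interval that avoids $0$ has few shallow indices)}

Suppose that $Z^I_t>\gamma$ and that $I$ contains no abnormal chain. For an integer $A\le\ell/2$, at most $\binom{\lfloor100\ell\rfloor+A}{A}$ indices $j\in I$ satisfy $g_j>s$, $d_j\le A$ and $D_j\le n\gamma$.
\end{lemm}

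\begin{proof}
Such an index has at most $100\ell$ ancestors. Their depths form a nondecreasing sequence in $\{1,\dots,A\}$. This sequence determines $j$: starting from the top of $I$, each ancestor is the first index met whose depth is at most the prescribed value.
\end{proof}

\subsection{Records}

Let $I$ be an interval of at most $n$ indices with first element $j$. Call $k\in I$ a {\it record} if no $y_i$ with $j\le i<k$ lies strictly between $0$ and $y_k$.

\begin{prop}\label{rec}{\bf (Number of records)}

Let $y>0$. Given $\F_s$, the probability that more than $C\ell$ records satisfy $|y_k|\le y$ is at most $Cy\ell/\sqrt{t-s}+C/n$.
\end{prop}

\begin{proof}
By scaling, take $t-s=1$. Put $r=1/\ell$ and $\gamma=n^{-2}$. We may assume $y<r$. Apart from the stated probability, the following hold, by Lemmas~\ref{depth} and~\ref{abn} and gambler's ruin.
\begin{itemize}
\item For all $k\in I$, we have $|y_k|>\gamma$ and $\amp_{[s,t]}B^k>2r$.
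\item For all $k\in I$ with $D_k\le2r$, we have $g_k>s$ and $d_k\le C\ell$.
\item There is no abnormal chain in $I$.
\item Read backwards from $t$, the path $V^j$ takes both values $\pm y$ before leaving $(-r,r)$.
\end{itemize}

Call a record {\it small} if $|y_k|\le y$. Let $k$ be one, say with $y_k>0$. Let $u$ be the last time at which $V^k$ attains its minimum over $[g_k,t]$; almost surely it is a negative ladder time. We claim that $g_i\le u$ for $j\le i<k$. Indeed, if $V^{i+1}=V^k$ on $[u,t]$ and $g_i>u$, then \eqref{ext} forces $0<y_i<y_k$, which is excluded. So all these paths agree on $[u,t]$. As $V^k$ has no negative ladder time in $[g_k,u)$, we get
\begin{equation}\label{minus}
d_i\ge d_k-1\qquad(j\le i<k).
\end{equation}
Moreover $V^j=V^k<y$ on $[u,t]$, so $V^k(u)>-r$ and $D_k\le2r$.

Let $j_0$ be the least small record, and let $a$ be the number of its ancestors. They form a chain that is not abnormal, so $a\le C\ell$. Let $\cal K$ consist of these ancestors and of the small records. Put $\mu_k=\min_{j_0\le i\le k}d_i$. By \eqref{minus}, $d_k-\mu_k$ equals $0$ on ancestors and $1$ on the rest of $\cal K$.

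We check that $\cal K$ is a chain. Let $k'<k$ be consecutive in $\cal K$, and suppose that there is a smallest $l\in(k',k)$ with $d_l\le d_{k'}$. If $d_l\le\mu_{k'}$, then $l$ is an ancestor. Otherwise $d_l=d_{k'}$ and $k'$ is a small record. Lemma~\ref{double} then shows that $y_{k'}$ has the sign of $y_l$, and that $|y_i|\ge|y_l|$ for every $i\in[k',l)$ with $y_i$ of this sign. So $l$ is a small record. In both cases $l\in\cal K$, a contradiction.

The variation of $\cal K$ is at most $d_{j_0}+2a$. If two consecutive elements $k'<k$ are not ancestors, they have the same depth, and a success at $k$ gives $y_{k'}/y_k\ge2$. Along the small records of a given sign, $|y_k|$ is monotone and lies in $(\gamma,y]$. Hence $\cal K$ has at most $2a+2\log_2(y/\gamma)$ successes. Since it is not abnormal, it has at most $C\ell$ elements.
\end{proof}

\section{Covering by symmetric intervals}\label{cover}

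Let $I=[j,j')$ have at most $n$ elements.

\begin{defi}{\bf (Symmetric intervals)}

A symmetric interval of index $k\in I$ and radius $z>0$ is an interval $[\sigma,\sigma')$ of the following form. The time $\sigma$ is a stopping time, $z$ is $\F_\sigma$-measurable, $B^k_\sigma=0$ and $Z^{[j,k)}_\sigma\ge z$. The time $\sigma'$ is the first time after $\sigma$ at which $|B^k|=z$. The interval is empty if $\sigma=\infty$.
\end{defi}

On such an interval, $B^j,\dots,B^{k-1}$ keep their signs. Given $\F_\sigma$, changing $B^k_{\sigma+\cdot}$ into its opposite preserves its law, the time $\sigma'$ and all later iterates. Therefore
\begin{equation}\label{zero}
E\big[h^j_th^l_t\one_{\{\sigma\le t<\sigma'\}}\,\big|\,\F_\sigma\big]=0\qquad\text{for }l\ge j'\text{ and almost every }t.
\end{equation}

\begin{prop}\label{cov}{\bf (Covering)}

For every $\eps\in(0,1)$ there is $c>0$ such that the following holds. Let $s\ge0$, $\tau>0$ and $0<y\le n^{-\eps}\sqrt\tau$. There is a countable family of disjoint symmetric intervals in $[s,\infty)$, of radii at most $y$, such that
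$$E\Big[\int_s^{s+\tau}\one\{t\text{ is not covered and }Z^I_t\le n^{-\eps}y\}\,dt\ \Big|\ \F_s\Big]\le n^{-c}\tau.$$
\end{prop}

\begin{proof}
Take $\tau=1$, write $\beta=B^j$, and work conditionally on $\F_s$.

\paragraph{First step: the construction.}
At stage $k$ we have a family of {\it free} intervals. Each starts at a stopping time and ends when $\beta$ leaves an open interval, its {\it cell}. The cell is known at the start and contains none of the levels $x_j,\dots,x_{k-1}$ of \eqref{rigid}. At stage $j$, cut time from $s$ onwards at the successive displacements of $\beta$ by $y/2$, and keep the pieces that start before $s+1$. Their cells have length $y$, and their expected total duration is at most $2$.

On a free interval of stage $k$, the level $x_k$ is constant. If it lies outside the cell, keep the interval for stage $k+1$. Otherwise we say that the cell is {\it cut}. Let $z$ be the distance from $x_k$ to the boundary of the cell. Wait until $\beta=x_k$, then remove the time needed to reach $x_k\pm z$, and repeat until the cell is left. The removed pieces are symmetric intervals. The other pieces are free intervals of stage $k+1$, each with one of the two parts as its cell. We stop at stage $j'$.

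\paragraph{Second step: the effect of one cut.}
Consider a free interval with cell $(0,\delta)$, starting point $a$ and expected duration $m=a(\delta-a)$. Its expected occupation density $G$ is a tent function of height $2m/\delta$. Put $\xi=z/\delta\le1/2$. The expected time in the shorter part is at most $2m\xi$.

Each removed piece has mean duration $z^2$ and mean local time $z$ at $x_k$. So the expected removed time is $zG(x_k)$. By concavity, this is at least $2m\xi^2$.

Let $0<\lambda\le1/2$, and weight time by the power $-\lambda$ of the cell length. The cut multiplies the expected weighted duration by at most
$$1-2\xi^2+2\xi(\xi^{-\lambda}-1)+\big((1-\xi)^{-\lambda}-1\big)\le1-2\xi^2+6\lambda\sqrt\xi\le1+5\lambda^{4/3}.$$
Let $\cal U$ be the union of the final free intervals. For $t\in\cal U$, let $\delta_t$ be the length of its cell and $N_t$ the number of cuts that produced it. Induction on the stage gives
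\begin{equation}\label{lyap}
E\int_{\cal U}(y/\delta_t)^\lambda\exp(-5\lambda^{4/3}N_t)\,dt\le2.
\end{equation}

\paragraph{Third step: the uncovered time.}
At time $t$ we have $x_k=\beta_t+h^j_ty_k$. So every cut counted in $N_t$ comes from a record with $|y_k|\le y$. By Proposition~\ref{rec}, the times of ${\cal U}\cap[s,s+1]$ with $N_t>C\ell$ have expected measure at most $C\ell n^{-\eps}$.

By \eqref{lyap}, those with $N_t\le C\ell$ and $\delta_t\le n^{-\eps/2}y$ have expected measure at most $2n^{-\lambda\eps/2+5C\lambda^{4/3}}$. The exponent is negative for small $\lambda$.

Finally, if $Z^I_t\le n^{-\eps}y$, then $\beta_t$ is within $n^{-\eps}y$ of the boundary of its cell. When $\delta_t>n^{-\eps/2}y$, the bound on $G$ shows that such times take up at most a fraction $4n^{-\eps/2}$ of the expected duration.
\end{proof}

\section{Concentration while some iterates stay near $0$}\label{mart}

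For $j\le k$, write $Z^{jk}=Z^{[j,\,k\wedge(j+n))}$.

\begin{prop}\label{M}{\bf (Conditional concentration)}

For every $\eps\in(0,1)$ there is $c>0$ such that the following holds. Let $k$ range over a fixed set of at most $n$ indices. Let $p_k\ge0$ be $\F_s$-measurable weights with sum at most $1$, and let $\theta_k$ be stopping times in $[s,s+\tau]$. Let $F$ be $1$-Lipschitz for the uniform norm on $[s,s+\tau]$, and put $M^k_t=E[F(B^k)|\F_t]$. Outside a negligible event, the condition
\begin{equation}\label{sep}
\sum_{j\le k}p_jp_k\,\one\{t<\theta_j\wedge\theta_k,\ Z^{jk}_t>n^{-\eps}\sqrt\tau\}\le n^{-\eps}\quad\text{for all }t\in[s,s+\tau]
\end{equation}
implies that $\big|\sum_kp_k(M^k_{\theta_k}-M^k_s)\big|\le n^{-c}\sqrt\tau$.
\end{prop}

\begin{proof}
Take $\tau=1$. Let $q=\lceil n^a\rceil$, with $a>0$ small in terms of $\eps$. Inside $F$, replace each path by its polygonal interpolation with $q$ equal steps. The uniform error $R_k$ satisfies $E[R_k;R_k>q^{-1/4}]\le e^{-c\sqrt q}$. So outside a negligible event, $M^k_s$ and $M^k_{\theta_k}$ change by at most $2q^{-1/4}$.

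The new functional is $1$-Lipschitz in each of the $q$ increments. By the Clark--Ocone formula, $dM^k=\phi^k\,dB^k$, where on each step $\phi^k$ is a martingale bounded by $1$.

Fix $j<k$ and let $\chi_t=\one\{Z^{jk}_t>n^{-\eps}\}$. Cut the steps into intervals $[u,u']$ of length $\Delta=q^{-8}$. Apply Proposition~\ref{cov} to one of them, with exponent $\eps/4$ and $y=n^{-\eps/2}$. For $a$ small, \eqref{zero} gives
$$\Big|E\Big[\int_u^{u'}h^jh^k\,dt\,\Big|\,\F_u\Big]\Big|\le\frac\Delta q+E\Big[\int_u^{u'}\chi\,dt\,\Big|\,\F_u\Big].$$
Put
$$X_u=\int_u^{u'}(\phi^j\phi^kh^jh^k-\chi)\,dt-\Delta^{3/4}\sum_{i\in\{j,k\}}\big((\phi^i_{u'-})^2-(\phi^i_u)^2\big).$$
Freeze $\phi^j$ and $\phi^k$ at time $u$, and bound their increments by means of $|x|\le\Delta^{1/4}+\Delta^{-1/4}x^2$. This gives
$$E[X_u|\F_u]\le(1/q+2\Delta^{1/4})\Delta,\qquad |X_u|\le4\Delta^{3/4}.$$
By Azuma's inequality, the sum of the $X_u$ over $u<\theta_j\wedge\theta_k$ is at most $C/q$, except with probability $e^{-cq^2}$. The squares telescope within each step. Hence, outside a negligible event, all pairs satisfy
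$$\int_s^{\theta_j\wedge\theta_k}\phi^j\phi^kh^jh^k\,dt\le\frac Cq+\int_s^{\theta_j\wedge\theta_k}\chi\,dt.$$
This is trivial for $j=k$, where $\chi=1$. Under \eqref{sep}, the bracket of $\sum_kp_kM^k_{\cdot\wedge\theta_k}$ is then at most $C/q$. By the exponential inequality for continuous martingales, the probability of such a bracket together with an increment larger than $q^{-1/4}$ is at most $2e^{-c\sqrt q}$.
\end{proof}

\section{Smoothing by local time}\label{smooth}

Let $m$ be large, $I=[j,j+m)$, $\tau_0>0$ and $m^{-1.02}\le\eta/\sqrt{\tau_0}\le m^{-1}$.

\begin{defi}{\bf (Pauses, marked indices, hollow times)}

A pause of $k\in I$ starts at the first time, after the end of its previous pause, at which $B^k=0$ and $Z^{[j,k)}\ge2\eta$. It ends when $|B^k|=\eta$. Let $\Pi_k(t)$ be the number of pauses completed by time $t$. The index $k+1$ is marked at time $t$ if $\Pi_k(t)\ge m^{0.86}$.

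A time $t$ is hollow if $Z^I_t>\frac12m^{-0.7}\sqrt{\tau_0}$, while at least $m^{0.2}$ indices $k\in I$ are marked at $t$ and satisfy $|B^k_t|\le m^{-0.6}\sqrt{\tau_0}$.
\end{defi}

\begin{prop}\label{G}{\bf (Hollow times are rare)}

With probability at least $1-\exp(-cm^{0.1})$, the hollow times in $[0,3\tau_0]$ have measure less than $m^{-2}\tau_0$.
\end{prop}

\begin{proof}
Take $\tau_0=1$, and let $\zeta$ be an independent exponential time of mean $1$. By Markov's inequality, it suffices to show that $\zeta$ is hollow with probability at most $\exp(-cm^{0.1})$. Put
$${\cal G}_k=\sigma(B^i_\zeta,\Pi_i(\zeta):j\le i\le k),\qquad r=m^{-0.6},\qquad r'=\tfrac12m^{-0.7}.$$

Fix $k$. The process $X=(B^j,\dots,B^k)$ is strong Markov. By \eqref{rigid}, its displacement during a pause of $k$ depends only on its starting point and on the final sign of $B^k$. This sign is independent of the piece of $|B^k|$ traced during the pause. So these pieces are i.i.d., and independent of the pieces of $X$ between pauses. The latter determine the pauses of the indices $i<k$, because none of those is in progress during a pause of $k$.

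Now kill at $\zeta$. Condition on the pieces of $X$ between pauses, on the number $N=\Pi_k(\zeta)$, and on the unfinished last piece. These data determine the variables that generate ${\cal G}_k$. The $N$ completed pauses remain independent, each conditioned not to be killed.

The local time of such a pause is exponential. Indeed, it is the local time of the first excursion that reaches $\eta$ or is killed, and it does not depend on which of the two happens. Its mean is $\eta'=\tanh(\sqrt2\eta)/\sqrt2\in[\eta/2,\eta]$. By Tanaka's formula, $B^{k+1}_\zeta$ is therefore a known number minus a gamma variable of shape $N$ and scale $\eta'$.

Suppose that $N\ge m^{0.86}$. Put $\kappa=\eta/r$ and $\mu=N\eta'$. Then $N\kappa^2\ge m^{0.02}$ and $r\le\kappa\mu$. The gamma variable lies within $\kappa\mu$ of $\mu$, except with probability $2e^{-cN\kappa^2}\le1/m$. Within $3\kappa\mu$ of $\mu$, the logarithmic derivative of its density is bounded by $C/r$. So the indicators
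$$Y_{k+1}=\one\{\Pi_k(\zeta)\ge m^{0.86},\ |B^{k+1}_\zeta|\le r\},\qquad Y'_{k+1}=\one\{|B^{k+1}_\zeta|\le r'\}$$
satisfy
$$E[Y_{k+1}|{\cal G}_k]\le C\frac r{r'}E[Y'_{k+1}|{\cal G}_k]+\frac1m.$$
With $\lambda=cr'/r$, it follows that $E[e^{\lambda Y_{k+1}}(1-Y'_{k+1})|{\cal G}_k]\le1+1/m$. The product of these factors over the block has expectation at most $e$. It is at least $\exp(\lambda m^{0.2})$ when $\zeta$ is hollow.
\end{proof}

\section{Some iterate is always near $0$}\label{near}

This section proves the following result.

\begin{prop}\label{Z}{\bf (Uniform closeness to $0$)}

Outside a negligible event, $Z^{[0,n)}_t\le n^{-1/3}$ for all $t\in[0,1]$.
\end{prop}

It suffices to take $n=m^2$ and to prove the bound $m^{-0.7}$. Split $[0,n)$ into $m$ {\it blocks} of $m$ consecutive indices. Choose $1/100>a_1>a_2>a_3>a_4>0$, each small enough in terms of the previous ones. Let $A=\lfloor a_1\ell\rfloor$, and let $Q,K,H$ be the largest powers of $2$ below $m^{a_2},m^{a_3},m^{a_4}$. We take $a_1$ so small that the bound in Lemma~\ref{shallow} is at most $m^{0.01}$.

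The proof involves polynomially many deterministic time intervals $J$. Discarding a negligible event, we assume that for all of them and all $k<n$,
\begin{equation}\label{mod}
H^{-1/4}\sqrt{|J|}\le\amp_JB^k\le H^{1/4}\sqrt{|J|}.
\end{equation}

\subsection{Windows}

A {\it scale} is a power of $2$ in $[m^{-10H-3},1]$. There are fewer than $H^2$ scales.

\begin{defi}{\bf (Windows and populations)}

A window of scale $\tau$ is an interval $[w,w+3\tau]$, where $w=i\tau$ for an integer $0\le i\le m^2$. It is wide if $i\le m^{1.3}$. Its head is $[w,w+\tau/H^4]$, and the rest is its body. Its grid consists of the multiples of $\tau/Q^3$ in $[w+\tau/H^2,w+3\tau]$. Its threshold is $\gamma=\sqrt\tau/Q$.

An index $k$ is tangled at a grid point $t$ if $B^k$, restricted to the part of the body before $t$, has a ladder time of depth at least $A$. The window is spoiled if some $k<n$ is tangled at some grid point.

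The plain population of a block in a window is the set of its indices $k$ such that $B^k$ vanishes in the head. For a scale $\tau_0$, the $\tau_0$-population consists of those that are also marked at the end of the head, with $\eta=m^{-1.01}\sqrt{\tau_0}/(2H^2)$.
\end{defi}

Thus there are at most $H^2$ kinds of population.

\begin{lemm}\label{spoil}{\bf (Spoiled windows)}

Outside a negligible event, at most $H^3$ windows are spoiled. Moreover, for some $t_0\in\{m^{-10},m^{-20},\dots,m^{-10H}\}$, no window with scale in $[t_0m^{-3},t_0m]$ is spoiled.
\end{lemm}

\begin{proof}
Apply Lemma~\ref{depth}(1) with $b=\ell\sqrt\tau$. If $a_2$ is small, a window is spoiled with probability at most $n^{-3}$, given the past at the end of its head. The windows of one scale form three families of at most $n$ non-overlapping intervals. So the event that more than $H$ of them are spoiled is negligible.

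For a given $t_0$, the bodies concerned lie in $[t_0m^{-4},4t_0m^3]$, and one of them is spoiled with conditional probability at most $1/n$. These $H$ time intervals are disjoint.
\end{proof}

\subsection{A regular block}

For each of the $H$ possible values of $t_0$ and each block $I$, define the stopping time
$$\theta(I)=\inf\{t\ge t_0:Z^I_t\ge m^{-0.7}\sqrt t\}.$$
Call $I$ {\it regular} if it has the following two properties.
\begin{itemize}
\item[(a)] It contains no abnormal chain at any grid point of any window, for $s=0$ and the threshold of that window.
\item[(b)] In every wide window of scale at least $t_0m^{-3}$, each of its populations $S$ has at most $|S|/Q$ elements that are tangled at some grid point $t\le\theta(I)$.
\end{itemize}

\begin{lemm}\label{reg}{\bf (Existence of a regular block)}

Outside a negligible event, there is a regular block for the time $t_0$ of Lemma~\ref{spoil}.
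\end{lemm}

\begin{proof}
Examine the blocks in decreasing order. By Lemma~\ref{abn}, each violates (a) with conditional probability at most $n^{-3}$. So outside a negligible event at most $H$ blocks do.

Fix a value of $t_0$, a wide window of scale $\tau>t_0m$, and a kind of population. The body lies after $t_0$. We apply Proposition~\ref{M} on the body, with $\eps=0.02$. Each element of the population $S$ of a block $I$ gets weight $1/(m|S|)$, and is stopped at $\theta(I)$, truncated to the body.

A block that is not yet stopped has $Z^I\le2m^{-0.05}\sqrt\tau$. So a pair counted in \eqref{sep} lies in one unstopped block, or in two with no unstopped block between them. These pairs have total weight at most $2/m$. Thus \eqref{sep} always holds.

Let $\cal E$ be the set of paths on the body that are tangled at some grid point, and take $F=(\gamma/8-\operatorname{dist}(\cdot,{\cal E}))_+$. By Lemma~\ref{depth}(2), the initial value of $M^k$ is at most $C\gamma Q^3e^{-cA}$. Its stopped value is $\gamma/8$ if $k$ has been tangled by then. So outside a negligible event, such indices have total weight at most
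$$CQ^3e^{-cA}+CQn^{-c}\le Q^{-2},$$
for $a_2$ small. Hence at most a fraction $1/Q$ of the blocks violate (b) for this window and this kind.

Take the union of these negligible events. Only spoiled windows can violate (b), and for the $t_0$ of Lemma~\ref{spoil} those concerned have scale larger than $t_0m$. The fraction of irregular blocks is therefore at most $H/m+H^5/Q<1$.
\end{proof}

\subsection{From one scale to the next}

For $t\ge\tau$, let $W(t,\tau)=[w,w+3\tau]$, where $w$ is the multiple of $\tau$ such that $w+\tau\le t<w+2\tau$.

\begin{lemm}\label{step}{\bf (Size of the next population)}

Outside a negligible event, the following holds for every block satisfying {\rm(a)} and every $t$. Let $S$ and $S'$ be its populations of one kind in the windows $W(t,\tau)$ and $W(t,\tau/K^2)$. Suppose that $|S|\ge m^{0.02}$, and that at most $|S|/Q$ elements of $S$ are tangled in $W(t,\tau)$ at a grid point not later than $t$. Then $|S'|\ge|S|/(KH^3)$.
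\end{lemm}

\begin{proof}
Let $k\in S$ not be tangled at a grid point $t'\le t$. By \eqref{mod}, the amplitude of $B^k$ on the head is smaller than its amplitude between the head and $t'$. So an alternating sequence of ladder times has at most one term in the head. Since $g_k\ge w$, we get $d_k\le A$ and $D_k\le n\gamma$.

By Lemma~\ref{shallow}, a subinterval $I'$ of the block with $Z^{I'}_{t'}>\gamma$ contains at most $m^{0.01}+|S|/Q$ elements of $S$. By \eqref{mod}, the same holds with $2\gamma$ at all times between $s=w+\tau/H^2$ and $t$.

Let $J$ be the head of $W(t,\tau/K^2)$. It lies in $[w+\tau/2,t]$, and $\sqrt{|J|/\tau}=1/(KH^2)$. Apply Proposition~\ref{M} on $[s,s+3\tau]$, with uniform weights on $S$ and all indices stopped at the end of $J$. The previous paragraph gives \eqref{sep} with $\eps=a_2/4$. Take
$$F(f)=\min\big(\max_Jf,\ \max_J(-f),\ \sqrt{|J|}\big)_+.$$
If $k\in S$ and $F(B^k)>0$, then $k\in S'$. Since $|B^k_s|\le\sqrt\tau$ for $k\in S$, the Gaussian density gives $M^k_s\ge c|J|/\sqrt\tau$. Thus
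$$\frac{|S'|}{|S|}\ge\frac c{KH^2}-Cn^{-c'}KH^2,$$
where $c'$ depends only on $a_2$. This proves the claim for $a_3$ small. Only polynomially many pairs of windows occur.
\end{proof}

Let $\tau_1$ be the scale with $\tau_1\le t<2\tau_1$. The window $W(t,\tau_1)$ starts at $0$, where all iterates vanish. Let $S_1$ be a population in it. Iterate Lemma~\ref{step} down to a scale $\tau=\tau_1K^{-2p}$. Only $p\le2/a_3$ steps are needed, so $H^{3p}\le m^{0.01}$ for $a_4$ small. The population $S$ in $W(t,\tau)$ satisfies
\begin{equation}\label{iter}
|S|\ge m^{-0.01}\sqrt{\tau/\tau_1}\,|S_1|,
\end{equation}
provided that the right side is at least $m^{0.02}$ and that the hypothesis on tangled indices holds at every step.

\subsection{A regular block is never stopped}

\begin{proof}[Proof of Proposition~\ref{Z}]
Let $I$ be a regular block. We show that $\theta=\theta(I)$ exceeds $1$. This suffices, because \eqref{mod} covers the times before $m^{-10}$. The negligible events below are discarded in advance, for all blocks and all scales.

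Suppose that $\theta\le1$. Let $\tau_0$ be the scale with $\tau_0\le\theta<2\tau_0$. Put $v=\tau_0/(4H^4)$, so that $\eta=m^{-1.01}\sqrt v$. All windows used below have scale at least $t_0m^{-3}$.

\paragraph{First step: the block is very near $0$ during most of $[v,2v)$.}
For $t\in[v,2v)$, apply \eqref{iter} to the plain populations, with $\tau_1=v$, $|S_1|=m$ and $m^{-0.97}\le\sqrt{\tau/v}\le m^{-0.96}$. The hypothesis on tangled indices holds in wide windows by (b), and trivially in unspoiled ones. The remaining windows number at most $H^3$ and have length at most $6vm^{-1.3}$. For $t$ outside them, the last population is nonempty. By \eqref{mod},
$$Z^I_t\le m^{-0.95}\sqrt v\quad\text{on $[v,2v)$, except on a set of measure at most }v/4.$$

\paragraph{Second step: many indices are marked at time $4v$.}
Cut $[v,2v)$ into $H$ equal parts. Apply Proposition~\ref{cov} to each, with $y=m^{-0.94}\sqrt v$ and $\eps=0.005$. Call a time {\it lost} if it is uncovered with $Z^I\le m^{-0.95}\sqrt v$, or if $Z^I<2\eta$. Given the past, the expected fraction of lost time in a part is at most $n^{-c}+Cm^{-0.01}\sqrt H\le1/8$. By Azuma's inequality, the lost time is at most $v/4$ outside a negligible event.

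So a set of measure at least $v/2$ is covered by symmetric intervals with radii in $[2\eta,y]$. Each of them contains the end of a pause. By \eqref{mod} on a grid of mesh $Hy^2$, each lasts at most $2Hy^2$. Therefore
$$\sum_{k\in I}\Pi_k(4v)\ge\frac v{8Hy^2}\ge m^{1.87}.$$
After each pause, $B^k$ avoids $0$ for a time $4v$ with conditional probability at least $c\eta/\sqrt v$. So outside a negligible event, every $\Pi_k(4v)$ is at most $m^{1.02}$. It follows that at least $m^{0.84}$ indices of $I$ are marked at time $4v$. This time is the end of the head of $W(\theta,\tau_0)$.

\paragraph{Third step: the times just after $\theta$ are hollow.}
Apply \eqref{iter} to the $\tau_0$-populations, with $t=\theta$, $\tau_1=\tau_0$ and $m^{-0.62}\le\sqrt{\tau/\tau_0}\le m^{-0.61}$. All the windows involved are wide, so (b) applies. We obtain $m^{0.21}$ marked indices whose paths vanish in $W(\theta,\tau)$. By \eqref{mod}, these paths stay within $m^{-0.6}\sqrt{\tau_0}$ of $0$ on that window.

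On the other hand, $Z^I_\theta\ge m^{-0.7}\sqrt{\tau_0}$. By \eqref{mod} on a grid of mesh $m^{-2}\tau_0$, every time in $[\theta,\theta+m^{-2}\tau_0]$ is hollow. By Proposition~\ref{G}, this happens only on a negligible event.
\end{proof}

\section{Proofs of the theorems}\label{end}

\begin{proof}[Proof of Theorem~\ref{conc}]
Let $n'=\lceil\sqrt n\,\rceil$. Apply Proposition~\ref{Z} to each Brownian motion $B^j$ with $j\in S$. Outside a negligible event, $Z^{[j,j+n')}\le n^{-1/6}$ on $[0,1]$ for all these $j$. With uniform weights on $S$, the pairs with $0\le k-j<n'$ have total weight at most $n'/n\le n^{-1/6}$. Now apply Proposition~\ref{M} with $\eps=1/6$, $s=0$ and $\tau=\theta_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that $V_t(f,\rho,\delta)$ contains a ball for the uniform norm on $[0,t+\delta]$. Choose finitely many zeros of $f$ in $[0,t]$ such that every zero in $[0,t]$ is within $\delta/2$ of one of them. Just to the right of each, on an interval shorter than $\delta/2$, modify $f$ by less than $\rho/2$ so that it takes both signs. Call the result $g$. Every path close enough to $g$ vanishes in each of these intervals. It has no zero in $[0,t]$ at distance $\delta$ or more from the zeros of $f$. So it belongs to $V_t(f,\rho,\delta)$.

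Thus $U$ contains a ball $\{\|\cdot-g\|_{[0,t']}<r\}$, which we may take from a fixed countable family. The functional $F=(r-\|\cdot-g\|_{[0,t']})_+$ is $1$-Lipschitz, has positive mean and vanishes outside $U$. By scaling and Theorem~\ref{conc}, for $n$ large and any set $S$ of $n$ indices,
$$P[\T^kB\notin U\text{ for all }k\in S]\le\exp(-n^\alpha).$$
This gives the first statement. For the second, take $n=\lceil(\log N)^{2/\alpha}\rceil$. There are at most $(N+1)^2$ progressions of length $n$ in $\{0,\dots,N\}$, and $\sum_N(N+1)^2e^{-(\log N)^2}$ is finite. The Borel--Cantelli lemma concludes.
\end{proof}

\section{Comparison with earlier tools}\label{comp}

\subsection{Signs, reflections and records}

Malric \cite{M2} and Brossard and Leuridan \cite{BL} invert $\T$ by giving random signs to excursions. They prescribe finitely many signs at each step to reach an open set with positive probability. Lemma~\ref{coin} uses the same inversion. We leave the signs random and count the ways in which they can fail to double the scale.

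The reflection behind \eqref{zero} is due to Prokaj \cite{P1}, as is the use of the covariation of two iterates to study mixing. He reflects after one stopping time and controls the result up to a fixed time. We stop each reflection before it can change the sign of an earlier iterate, and then start again.

Nested intervals cut by the levels of successive iterates, records among these levels, and an independent exponential time all appear in Ling's proof of exactness \cite{L}. He estimates records under the stationary law, by changing the reference zero. Proposition~\ref{rec} holds conditionally on the past, which is what allows Azuma's inequality to be used. To our knowledge, the chains of Section~\ref{chains} and the resampling of pauses are new.

\subsection{What remains open}

We have not found the best exponent, and we have not proved that exponential tails fail. The following is only a heuristic. At a given time, the first $n$ iterates should all avoid $[-\eta,\eta]$ with probability about $e^{-cn\eta}$. With probability about $e^{-c/\eta^2}$, the path $B$ then moves by less than $\eta$ during a unit of time, and by \eqref{rigid} so do all $n$ iterates. Taking $\eta=n^{-1/3}$ suggests that the critical exponent in both theorems is $2/3$.

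\end{document}
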